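\documentclass{lmcs}

\keywords{non-wellfounded proofs, global trace condition, recursive coalgebras, familial functors}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Jdg}{\mathrm{Jdg}}
\newcommand{\fml}{\mathrm{fml}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tr}[1]{\rightsquigarrow_{#1}}

\begin{document}

\title[Recursiveness and GTC: A Short Proof]{Recursiveness and the Global Trace Condition:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Kori showed that a coalgebra of a familial functor on presheaves satisfies the global trace condition (GTC) exactly when all its ordinal-annotated images are recursive, and obtained a soundness theorem for non-wellfounded proofs. That proof relies on well-founded coalgebras, the general recursion theorem and its converse, and parametric right adjoints. We give a short, self-contained proof of both results that uses none of these.

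A derivation graph is the image of its coalgebra under a left adjoint. Hence the transposition that yields soundness also shows that a recursive coalgebra has no infinite path. In the other direction, one greatest fixed point gives existence, uniqueness and naturality of solutions together. We also note that a single ordinal suffices to test the GTC: if every judgement has at most $\kappa$ formulas, with $\kappa$ infinite, then $\kappa^+$ works, and no smaller ordinal works in general.
\end{abstract}

\maketitle

\section*{Introduction}

A non-wellfounded proof may have infinite branches, and then the correctness of each inference no longer guarantees a valid conclusion. The standard remedy is the \emph{global trace condition} (GTC): from some point on, every infinite branch has to carry a trace of formulas that progresses infinitely often~\cite{NW96,Bro06}.

This condition has also been studied apart from any particular logic. Brotherston~\cite{Bro06} proved a general soundness theorem by ordinal descent, and Afshari and Wehr~\cite{AW22} described traces categorically. Kori~\cite{Kor26} presented derivation graphs as coalgebras of familial functors on presheaves, and their interpretations as coalgebra-to-algebra morphisms. For each ordinal $\gamma$, such a coalgebra $c$ has an annotated image $c^\gamma$, in which formulas carry ordinals below $\gamma$. The main theorem of~\cite{Kor26} says that $c$ satisfies the GTC if and only if $c^\gamma$ is recursive for every $\gamma$. Soundness follows by transposing along an adjunction.

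The proof in~\cite{Kor26} has two parts. A brief ordinal argument relates the GTC to infinite paths of $c^\gamma$. The larger part relates infinite paths to recursiveness. It builds a graph from least subpresheaves, compares this graph with the categorical notion of a well-founded coalgebra, and applies the general recursion theorem and its converse~\cite{AMM20}. The hypotheses of those theorems are checked through parametric right adjoints~\cite{Web07}, and a further proposition identifies the graph with the derivation graph.

We keep the ordinal argument and replace the whole of the larger part by two direct observations.

First, taking the set of all elements of a presheaf is a left adjoint, and it carries a coalgebra to its derivation graph. The transposition needed for soundness can therefore be used a second time. It turns the two predicates ``false'' and ``an infinite path begins here'' into solutions in the same algebra. Recursiveness forces them to agree.

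Secondly, the recursion equation makes sense for relations between nodes and values, and there it always has a greatest solution. A node that is not related to exactly one value has a successor with the same defect. So if there is no infinite path, the greatest relational solution is a function. It is natural because it is a subpresheaf, and it is the only solution because it is the greatest.

This paper makes three contributions.
\begin{itemize}
\item We prove the equivalence between recursiveness and the absence of infinite paths directly on the derivation graph (Lemmas~\ref{lem:nopath} and~\ref{lem:rec}).
\item We deduce Kori's characterisation of the GTC and the soundness theorem (Theorems~\ref{thm:main} and~\ref{thm:sound}). As in the original, judgements form an arbitrary small category, and rules, premises and formulas may be infinite in number.
\item We determine the least ordinal that tests the GTC uniformly, given an infinite bound on the number of formulas per judgement (Theorem~\ref{thm:main} and Example~\ref{ex:sharp}).
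\end{itemize}

\paragraph*{Structure of the paper.}
Section~\ref{sec:steps} fixes terminology and proves the transposition lemma. Section~\ref{sec:graphs} contains the two direct arguments. Section~\ref{sec:gtc} defines the GTC and the annotated systems and proves the theorems. Section~\ref{sec:related} compares our proof with earlier work, and Section~\ref{sec:conclusion} concludes.

\section{Recursive Coalgebras and Steps}\label{sec:steps}

\subsection{Preliminaries}

We work in ZFC and use four textbook facts.
\begin{itemize}
\item A monotone map on a complete lattice has a greatest fixed point (Knaster--Tarski).
\item A relation $\succ$ on a set with no infinite chain $o_0\succ o_1\succ\cdots$ has an ordinal-valued rank function, satisfying $\rho(o)=\sup\{\rho(o')+1\mid o\succ o'\}$.
\item For an infinite cardinal $\kappa$, the supremum of at most $\kappa$ ordinals below $\kappa^+$ is below $\kappa^+$.
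\item Restriction $u^*$ of presheaves along a functor $u$ between small categories has a right adjoint $u_*$. This is needed only for soundness.
\end{itemize}

\begin{defi}[recursive coalgebra]
Let $F$ be an endofunctor. A \emph{ca-morphism} from a coalgebra $c\colon C\to FC$ to an algebra $a\colon FA\to A$ is a morphism $k\colon C\to A$ with $k=a\circ Fk\circ c$. We also call it a \emph{solution} of $c$ in $a$. The coalgebra $c$ is \emph{recursive} if it has exactly one solution in every $F$-algebra.
\end{defi}

\subsection{Correspondence of Ca-morphisms}

Let $L\colon\mathbb C\to\mathbb D$ have a right adjoint $K$, with counit $\varepsilon$. Let $F$ and $G$ be endofunctors on $\mathbb C$ and $\mathbb D$, respectively. A \emph{step} is a natural transformation $\tau\colon LF\Rightarrow GL$. It takes a coalgebra $c\colon C\to FC$ to the $G$-coalgebra
\[
\Coalg(L)(c):=\tau_C\circ Lc.
\]
It takes an algebra $b\colon GB\to B$ to the $F$-algebra $\Alg(K)(b)\colon FKB\to KB$, defined as the transpose of $b\circ G\varepsilon_B\circ\tau_{KB}$. This is $Kb$ composed with the mate of $\tau$.

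The following lemma is well known~\cite{CUV06,HWG15}. Its proof is a single computation.

\begin{lem}\label{lem:transpose}
A morphism $k\colon C\to KB$ is a solution of $c$ in $\Alg(K)(b)$ if and only if its transpose $\bar k=\varepsilon_B\circ Lk$ is a solution of $\Coalg(L)(c)$ in $b$.
\end{lem}
\begin{proof}
By naturality of $\tau$, the transpose of $\Alg(K)(b)\circ Fk\circ c$ is
\[
b\circ G\varepsilon_B\circ\tau_{KB}\circ LFk\circ Lc
= b\circ G\varepsilon_B\circ GLk\circ\tau_C\circ Lc
= b\circ G\bar k\circ\Coalg(L)(c).
\]
The claim follows because transposition is a bijection.
\end{proof}

\section{Graphs of Coalgebras for Familial Functors}\label{sec:graphs}

\subsection{Proof Systems and Their Functors}

\begin{nota}
Let $X$ be a presheaf on a small category. For $x\in X(s)$ and $h\colon s'\to s$, we write $x\cdot h\in X(s')$ for the restriction of $x$ along $h$. We write $|X|:=\coprod_s X(s)$ for the set of all elements of $X$, and omit the indices on components of natural maps.
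\end{nota}

\begin{defi}[proof system]\label{def:system}
A \emph{proof system} $P$ is given by
\begin{itemize}
\item a small category $\Jdg$ of \emph{judgements};
\item a presheaf $R$ on $\Jdg$, where $R(s)$ is the set of \emph{rules} with conclusion $s$;
\item for each $r\in R(s)$, a presheaf $\Ar(r)$ on $\Jdg$, where $\Ar(r)(t)$ is the set of \emph{positions} of $r$ whose premise is $t$;
\item for each $r\in R(s)$ and $h\colon s'\to s$, a natural map $h_*\colon\Ar(r\cdot h)\to\Ar(r)$, depending functorially on $h$.
\end{itemize}
Its \emph{familial functor} $F=F[P]$ acts on presheaves on $\Jdg$ by
\[
FX(s):=\{(r,x)\mid r\in R(s),\ x\colon\Ar(r)\to X\text{ natural}\},
\]
with $(r,x)\cdot h:=(r\cdot h,\,x\circ h_*)$ and $Fk(r,x):=(r,\,k\circ x)$. A \emph{pre-proof} is an $F$-coalgebra.
\end{defi}

\begin{rem}
This is the definition of~\cite{Kor26}, written with elements. There the rules form a discrete fibration, namely the category of elements of $R$. The positions form a two-sided discrete fibration, namely that of the profunctor $(t,r)\mapsto\Ar(r)(t)$. The arity category of $r$ is thus the category of elements of $\Ar(r)$, and the limit of $X$ over its opposite is the set of natural maps $\Ar(r)\to X$.
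\end{rem}

\begin{defi}[graph of a pre-proof]
The \emph{graph} of $c\colon C\to FC$ has $|C|$ as its set of nodes. If $c(n)=(r,x)$, it has an edge $n\xrightarrow{i}x(i)$ for each $i\in|\Ar(r)|$, and we call $x(i)$ a \emph{successor} of $n$. Paths include their edge labels.
\end{defi}

\subsection{Recursiveness and Infinite Paths}

Fix a proof system with functor $F$, and a pre-proof $c\colon C\to FC$.

\begin{lem}\label{lem:nopath}
If $c$ is recursive, then its graph has no infinite path.
\end{lem}
\begin{proof}
The functor $|{-}|$ from presheaves to $\Set$ has a right adjoint $K$. Here $KV(s)$ is the set of $V$-valued functions on the arrows with codomain $s$, with $(\theta\cdot h)(h')=\theta(h\circ h')$. A function $\chi\colon|X|\to V$ corresponds to the natural map $x\mapsto(h\mapsto\chi(x\cdot h))$; the inverse correspondence evaluates at identities.

Let $\mathcal P$ be the covariant powerset functor. Sending $(r,x)$ to the image of $x$ defines a step $|FX|\to\mathcal P|X|$. It is natural because the image of $k\circ x$ is the direct image under $k$ of the image of $x$. The coalgebra $\Coalg(|{-}|)(c)$ sends each node to its set of successors. Its solutions in the algebra $\sup\colon\mathcal P\{0,1\}\to\{0,1\}$ are therefore the functions $\chi\colon|C|\to\{0,1\}$ with
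\[
\chi(n)=\sup\{\chi(m)\mid m\text{ is a successor of }n\}.
\]
The constant $0$ is such a function. So is the indicator of the nodes at which an infinite path begins. By Lemma~\ref{lem:transpose}, both transpose to solutions of $c$ in $\Alg(K)(\sup)$. Since $c$ is recursive, they are equal.
\end{proof}

\begin{lem}\label{lem:rec}
If the graph of $c$ has no infinite path, then $c$ is recursive.
\end{lem}
\begin{proof}
Let $a\colon FA\to A$ be an algebra. By a \emph{relation} we mean a subpresheaf $Q\subseteq C\times A$; relations form a complete lattice. For a relation $Q$ with projections $p\colon Q\to C$ and $q\colon Q\to A$, put
\[
\Phi Q(s):=\{\,(n,\,a(Fq(w)))\mid n\in C(s),\ w\in FQ(s),\ Fp(w)=c(n)\,\}.
\]
This is a relation because $c$, $a$, $Fp$ and $Fq$ are natural. The operator $\Phi$ is monotone.

Natural maps $k\colon C\to A$ are the same as relations for which $p$ is bijective, via $k=q\circ p^{-1}$. On these, $\Phi$ acts by $k\mapsto a\circ Fk\circ c$. So the solutions are exactly the fixed points of $\Phi$ that are maps.

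Now let $Q$ be the greatest fixed point of $\Phi$. Call a node \emph{determined} if it has exactly one preimage under $p$. Suppose that $c(n)=(r,x)$ and that every successor of $n$ is determined. Then there is exactly one function $z\colon|\Ar(r)|\to|Q|$ with $p\circ z=x$. It is natural, because $z(i)\cdot h$ and $z(i\cdot h)$ both lie over the determined node $x(i\cdot h)$. Hence $w=(r,z)$ is the one and only element of $|FQ|$ with $Fp(w)=c(n)$. Since $Q=\Phi Q$, the node $n$ is determined.

Thus every undetermined node has an undetermined successor. As there is no infinite path, all nodes are determined. So $Q$ is a map, and hence a solution. Any other solution is a map contained in $Q$, and therefore equals $Q$.
\end{proof}

\begin{rem}\label{rem:general}
The theorems below concern familial functors only, but both proofs extend to the wider setting of~\cite[Sec.~1.2]{Kor26}. Let $F$ be any endofunctor on presheaves that preserves intersections and inverse images. For $w\in|FX|$, let $\supp(w)$ be the least subpresheaf $B\subseteq X$ with $w\in|FB|$, and take the elements of $\supp(c(n))$ as the successors of $n$. Since
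\[
Fk(w)\in|FB|\iff w\in|F(k^{-1}B)|,
\]
we have $\supp(Fk(w))=k[\supp(w)]$. So $w\mapsto|\supp(w)|$ is a step, as Lemma~\ref{lem:nopath} requires. For Lemma~\ref{lem:rec}, suppose that all elements of $B=\supp(c(n))$ are determined. Then $p^{-1}B\cong B$, and every $w$ over $c(n)$ lies in $F(p^{-1}B)\cong FB$. So there is again exactly one such $w$.
\end{rem}

\section{Global Trace Conditions and Ordinal Annotations}\label{sec:gtc}

The definitions in this section are Kori's~\cite[Sec.~4]{Kor26}, in the notation of Definition~\ref{def:system}. We fix a proof system $P$ with functor $F$.

\subsection{Global Trace Conditions}

\begin{defi}[trace structure]
A \emph{trace structure} is a presheaf $\fml$ of \emph{formulas} on $\Jdg$, together with a relation ${\tr{i}}\subseteq\fml(s)\times\fml(t)$ for each $r\in R(s)$ and $i\in\Ar(r)(t)$. Related pairs are called \emph{links}, and some links are marked as \emph{progressing}. The following must hold, both for links and for progressing links.
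\begin{itemize}
\item[(T1)] For $r\in R(s)$, $h\colon s'\to s$ and $i\in|\Ar(r\cdot h)|$: if $\varphi\tr{h_*i}\psi$, then $\varphi\cdot h\tr{i}\psi$.
\item[(T2)] For $i\in\Ar(r)(t)$ and $h\colon t'\to t$: if $\varphi\tr{i\cdot h}\psi$, then $\varphi\tr{i}\psi'$ for some $\psi'$ with $\psi'\cdot h=\psi$.
\end{itemize}
\end{defi}

In~\cite{Kor26} the relations $\tr{i}$ are induced by an auxiliary proof system over $P$. Only the relations and their marking enter the GTC and the annotated systems, so all those trace structures are covered. We fix a trace structure from now on.

\begin{defi}[GTC]
Let
\[
\pi\colon\quad n_0\xrightarrow{i_0}n_1\xrightarrow{i_1}n_2\xrightarrow{i_2}\cdots,\qquad n_j\in C(s_j),
\]
be an infinite path in the graph of a pre-proof $c$. We call $\pi$ \emph{progressing} if, for some $N$, there is a sequence
\[
\varphi_N\tr{i_N}\varphi_{N+1}\tr{i_{N+1}}\varphi_{N+2}\tr{i_{N+2}}\cdots,\qquad\varphi_j\in\fml(s_j),
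\]
with infinitely many progressing links. The pre-proof $c$ \emph{satisfies the GTC} if every infinite path in its graph is progressing.
\end{defi}

\subsection{Annotated Proof Systems}

Let $\gamma$ be an ordinal, $r\in R(s)$ and $i\in\Ar(r)(t)$. We say that $i$ \emph{respects} a pair of functions $f\colon\fml(s)\to\gamma$ and $g\colon\fml(t)\to\gamma$ if
\[
f(\varphi)\ge g(\psi)\quad\text{for every link }\varphi\tr{i}\psi,
\]
with strict inequality for progressing links.

\begin{defi}[annotated system]
The proof system $P^\gamma$ has the following data.
\begin{itemize}
\item Its judgements are pairs $(s,f)$ with $f\colon\fml(s)\to\gamma$. An arrow $(s',f')\to(s,f)$ is an arrow $h\colon s'\to s$ such that $f'(\varphi\cdot h)\le f(\varphi)$ for all $\varphi\in\fml(s)$. We write $u\colon\Jdg^\gamma\to\Jdg$ for the forgetful functor.
\item Its presheaf of rules is $u^*R$. We write $(r,f)$ for $r\in R(s)$ regarded as a rule with conclusion $(s,f)$.
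\item Its positions are $\Ar^\gamma(r,f)(t,g):=\{i\in\Ar(r)(t)\mid i\text{ respects }(f,g)\}$. Restrictions and the maps $h_*$ are inherited from $P$.
\end{itemize}
\end{defi}

Conditions (T1) and (T2) serve only to make the last clause well defined. Let $h\colon(s',f')\to(s,f)$, and let $i\in\Ar(r\cdot h)(t)$ respect $(f',g)$. By (T1), a link $\varphi\tr{h_*i}\psi$ gives
\[
g(\psi)\le f'(\varphi\cdot h)\le f(\varphi).
\]
Next let $h\colon(t',g')\to(t,g)$, and let $i\in\Ar(r)(t)$ respect $(f,g)$. By (T2), a link $\varphi\tr{i\cdot h}\psi$ gives
\[
g'(\psi)=g'(\psi'\cdot h)\le g(\psi')\le f(\varphi).
\]
In each case one inequality is strict if the link is progressing.

There is a step $u^*F\Rightarrow F[P^\gamma]\,u^*$. At $(s,f)$, it sends $(r,x)$ to the rule $(r,f)$ paired with the restriction of $u^*x$ to the subpresheaf $\Ar^\gamma(r,f)\subseteq u^*\Ar(r)$. The \emph{annotated image} of a pre-proof $c$ is
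\[
c^\gamma:=\Coalg(u^*)(c).
\]
Its nodes are pairs $(n,f)$. Its edges $(n,f)\to(m,g)$ are given by the edges $n\xrightarrow{i}m$ of $c$ for which $i$ respects $(f,g)$.

Call a sequence of functions $f_j\colon\fml(s_j)\to\gamma$ a \emph{$\gamma$-annotation} of the path $\pi$ above if $i_j$ respects $(f_j,f_{j+1})$ for every $j$. An infinite path of $c^\gamma$ is then just an infinite path of $c$ together with a $\gamma$-annotation.

\subsection{Characterisation of the GTC and Soundness}

Fix an infinite cardinal $\kappa$ such that every set $\fml(s)$ has at most $\kappa$ elements. Such a cardinal exists because $\Jdg$ is small. Apart from the bound $\kappa^+$, the next lemma is the ordinal argument of~\cite[Secs.~4.3 and~4.4]{Kor26}.

\begin{lem}\label{lem:annot}
A progressing path has no $\gamma$-annotation, for any $\gamma$. An infinite path that is not progressing has a $\kappa^+$-annotation.
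\end{lem}
\begin{proof}
Given an annotation, the ordinals $f_j(\varphi_j)$ never increase along a sequence of links, and they drop at each progressing link. So only finitely many of the links are progressing.

Now suppose that $\pi$ is not progressing. Consider the pairs $(j,\varphi)$ with $\varphi\in\fml(s_j)$. Put $(j,\varphi)\succ(l,\psi)$ if $j<l$ and there is a sequence $\varphi\tr{i_j}\cdots\tr{i_{l-1}}\psi$ in which the last link, and no other, is progressing. An infinite $\succ$-chain would concatenate to a witness that $\pi$ is progressing. So $\succ$ has a rank function $\hgt$. There are at most $\kappa$ pairs, so all ranks are below $\kappa^+$, by induction on the rank.

Put $f_j(\varphi):=\hgt(j,\varphi)$, and let $\varphi\tr{i_j}\psi$. If this link is progressing, then $(j,\varphi)\succ(j+1,\psi)$, so $f_j(\varphi)>f_{j+1}(\psi)$. Otherwise $(j+1,\psi)\succ o$ implies $(j,\varphi)\succ o$ for every pair $o$, so $f_j(\varphi)\ge f_{j+1}(\psi)$.
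\end{proof}

\begin{thm}[Characterisation]\label{thm:main}
For a pre-proof $c$, the following are equivalent.
\begin{enumerate}
\item $c$ satisfies the GTC.
\item $c^\gamma$ is recursive for every ordinal $\gamma$.
\item $c^\gamma$ is recursive for $\gamma=\kappa^+$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:nopath} and~\ref{lem:rec} for $P^\gamma$, the coalgebra $c^\gamma$ is recursive if and only if no infinite path of $c$ has a $\gamma$-annotation. The two halves of Lemma~\ref{lem:annot} now give (1)$\Rightarrow$(2) and (3)$\Rightarrow$(1). The implication (2)$\Rightarrow$(3) is trivial.
\end{proof}

The equivalence of (1) and (2) is Kori's theorem. The same proof allows $\kappa^+$ in (3) to be replaced by any ordinal above all the ranks that occur on non-progressing paths of $c$. This is the form of the converse given for a fixed ordinal in~\cite[Sec.~4.4]{Kor26}.

\begin{thm}[Soundness]\label{thm:sound}
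Let $c$ satisfy the GTC. For every ordinal $\gamma$ and every $F[P^\gamma]$-algebra $b$, the pre-proof $c$ has exactly one solution in $\Alg(u_*)(b)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}, $c^\gamma$ has exactly one solution in $b$. Apply Lemma~\ref{lem:transpose} to $u^*\dashv u_*$.
\end{proof}

In particular, when each judgement has countably many formulas, the GTC is tested by the single ordinal $\omega_1$. The bound $\kappa^+$ cannot be lowered.

\begin{exa}\label{ex:sharp}
Let $\gamma<\kappa^+$. Take the terminal category of judgements, one rule with one position, and the pre-proof $c$ that consists of a single node with a loop. Let the formulas be the ordinals $\varphi\le\gamma$; there are at most $\kappa$ of them. Put $\varphi\rightsquigarrow\psi$ if $\varphi>\psi$, and mark every link as progressing. (The auxiliary system of~\cite{Kor26} has one rule for each $\varphi$, with premises $\psi<\varphi$.)

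There is no infinite sequence of links, so $c$ fails the GTC. A $\gamma$-annotation of the infinite path would satisfy $f_j(\varphi)>f_{j+1}(\psi)$ whenever $\varphi>\psi$. By induction on $\varphi$, this gives $f_j(\varphi)\ge\varphi$ for all $j$. Then $f_0(\gamma)\ge\gamma$, which is impossible. So $c^\gamma$ is recursive by Lemma~\ref{lem:rec}.
\end{exa}

\section{Related Work}\label{sec:related}

\hspace*{\parindent}
\emph{a) The original proof}:
The framework, the equivalence (1)$\Leftrightarrow$(2) of Theorem~\ref{thm:main}, and Theorem~\ref{thm:sound} are due to Kori~\cite{Kor26}. So is the plan of passing through infinite paths of the annotated coalgebra, and the ranks in Lemma~\ref{lem:annot} are the heights used there. Our simplification lies in Section~\ref{sec:graphs}. Its two lemmas take the place of the theory of graphs and well-founded coalgebras on presheaves, of the two theorems imported from~\cite{AMM20}, and of the results on parametric right adjoints.

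\emph{b) Recursive and well-founded coalgebras}:
The connection between these notions goes back to Osius~\cite{Osi74} and Taylor~\cite{Tay99}; see~\cite{AMM20} for general versions and~\cite{JKS17} for polynomial functors on many-sorted sets. Taylor derives well-foundedness from recursiveness by using an algebra of truth values on the subobject classifier, and Lemma~\ref{lem:nopath} adapts that idea. By using the right adjoint $K$ instead, we can work with arbitrary predicates on nodes, which need not be closed under restriction. For set functors, the naturality of supports used in Remark~\ref{rem:general} is known from Gumm~\cite{Gum05}. That left adjoints with a step preserve recursive coalgebras appears in~\cite{CUV06}.

\emph{c) Relational recursion}:
Reading a recursion scheme as an equation between relations is standard in the algebra of programming, notably in the work of Doornbos and Backhouse~\cite{DB02}. Lemma~\ref{lem:rec} applies this idea in the lattice of subpresheaves. This avoids the separate bookkeeping of naturality found in constructions of W-types in presheaves from hereditarily natural trees~\cite{BM15}.

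\emph{d) Ordinals and trace conditions}:
Ordinal descent is the usual route to soundness~\cite{NW96,Bro06}. Rankings that certify the absence of an infinitely progressing trace are familiar from progress measures~\cite{Kla90} and from B\"uchi complementation~\cite{KV01}. Recent work on finite cyclic proofs addresses different questions: Grotenhuis and Otten~\cite{GO26} translate them into inductive proofs, and Berardi, de'Liguoro and Osorio-Valencia~\cite{BLO26} study the GTC for injective trace relations.

\section{Conclusion}\label{sec:conclusion}

The characterisation of the GTC by recursiveness and the accompanying soundness theorem follow from one transposition lemma, one greatest fixed point, and the rank of a well-founded relation. The transposition lemma is used twice: along $|{-}|\dashv K$ to exclude infinite paths, and along $u^*\dashv u_*$ to obtain soundness.

Lemmas~\ref{lem:nopath} and~\ref{lem:rec} do not mention traces. To characterise another soundness condition by recursiveness, it is therefore enough to find annotated systems whose infinite paths lie over exactly the paths that violate the condition. It would be interesting to do this for reset conditions and for bouncing threads, two directions proposed in~\cite{Kor26}.

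\begin{thebibliography}{AMM20}

\bibitem[AMM20]{AMM20}
J.~Ad\'amek, S.~Milius, and L.~S. Moss.
On well-founded and recursive coalgebras.
In \emph{FoSSaCS 2020}. Springer, 2020. arXiv:1910.09401.

\bibitem[AW22]{AW22}
B.~Afshari and D.~Wehr.
Abstract cyclic proofs.
In \emph{WoLLIC 2022}. Springer, 2022.

\bibitem[BLO26]{BLO26}
S.~Berardi, U.~de'Liguoro, and D.~Osorio-Valencia.
Global trace condition for injective transition graphs.
arXiv:2611.04788, 2026.

\bibitem[BM15]{BM15}
B.~van den Berg and I.~Moerdijk.
W-types in homotopy type theory.
\emph{Mathematical Structures in Computer Science}, 25, 2015. arXiv:1307.2765.

\bibitem[Bro06]{Bro06}
J.~Brotherston.
\emph{Sequent Calculus Proof Systems for Inductive Definitions}.
PhD thesis, University of Edinburgh, 2006.

\bibitem[CUV06]{CUV06}
V.~Capretta, T.~Uustalu, and V.~Vene.
Recursive coalgebras from comonads.
\emph{Information and Computation}, 204(4):437--468, 2006.

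\bibitem[DB02]{DB02}
H.~Doornbos and R.~Backhouse.
Algebra of program termination.
In \emph{Algebraic and Coalgebraic Methods in the Mathematics of Program Construction}, LNCS 2297. Springer, 2002.

\bibitem[GO26]{GO26}
L.~Grotenhuis and D.~Otten.
A direct translation from abstract cyclic proofs to inductive proofs.
arXiv:2602.12054, 2026.

\bibitem[Gum05]{Gum05}
H.~P. Gumm.
From $T$-coalgebras to filter structures and transition systems.
In \emph{CALCO 2005}. Springer, 2005.

\bibitem[HWG15]{HWG15}
R.~Hinze, N.~Wu, and J.~Gibbons.
Conjugate hylomorphisms, or: the mother of all structured recursion schemes.
In \emph{POPL 2015}. ACM, 2015.

\bibitem[JKS17]{JKS17}
J.-B. Jeannin, D.~Kozen, and A.~Silva.
Well-founded coalgebras, revisited.
\emph{Mathematical Structures in Computer Science}, 27, 2017.

\bibitem[Kla90]{Kla90}
N.~Klarlund.
\emph{Progress Measures and Finite Arguments for Infinite Computations}.
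PhD thesis, Cornell University, 1990.

\bibitem[Kor26]{Kor26}
M.~Kori.
Coalgebraic non-wellfounded proofs: recursiveness and GTC.
arXiv:2605.15664, 2026.

\bibitem[KV01]{KV01}
O.~Kupferman and M.~Y. Vardi.
Weak alternating automata are not that weak.
\emph{ACM Transactions on Computational Logic}, 2(3):408--429, 2001.

\bibitem[NW96]{NW96}
D.~Niwi\'nski and I.~Walukiewicz.
Games for the $\mu$-calculus.
\emph{Theoretical Computer Science}, 163:99--116, 1996.

\bibitem[Osi74]{Osi74}
G.~Osius.
Categorical set theory: a characterization of the category of sets.
\emph{Journal of Pure and Applied Algebra}, 4:79--119, 1974.

\bibitem[Tay99]{Tay99}
P.~Taylor.
\emph{Practical Foundations of Mathematics}.
Cambridge University Press, 1999.

\bibitem[Web07]{Web07}
M.~Weber.
Familial 2-functors and parametric right adjoints.
\emph{Theory and Applications of Categories}, 18:665--732, 2007.

\end{thebibliography}

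\end{document}
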